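# Optimal numerical upscaling in a fixed space for wave equations with time-dependent multiscale coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wave equation with a coefficient that is rough in space and varies smoothly in time. For arbitrary $r,q\in\mathbb N$ we construct one time-independent multiscale space of dimension $O(H^{-d})$ in which standard Runge–Kutta methods have energy error $O(\tau^q+H^r)$. The previous bound was $O(\tau+H)$ and required a new space of this dimension in every time step. Lower bounds show that the dimension and the number of evaluations of the coefficient are optimal, and that spaces built from the current coefficient alone cannot exceed first order. A variant covers the minimal temporal smoothness, with an arbitrarily small loss in the exponent of the dimension.

**Key words.** wave equation, numerical homogenization, time-dependent coefficients, sparse grids, a priori estimates, lower bounds

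**AMS subject classifications.** 35L05, 41A46, 65M15, 65M60

Materials whose fine structure is modulated in time lead to wave equations with a coefficient $a(t,x)$ that is smooth in $t$ but merely bounded in $x$. Finite elements have to resolve this structure. Numerical upscaling replaces them by a small space whose accuracy does not depend on the spatial variations of $a$.

For time-independent coefficients, the localized orthogonal decomposition (LOD) [14, 15] was applied to waves by Abdulle and Henning [2]. Higher-order LOD spaces saturate at order two in the energy norm [11]. Kalyanaraman, Krumbiegel, Maier and Wang removed this barrier with iterated fine-scale corrections, first for parabolic problems [8] and then for waves [9], where arbitrary order is proved for the non-localized semidiscrete method.

For time-dependent coefficients, the best result known to us is due to Maier and Verfürth [13, Thm. 2.2]. They recompute an LOD space of dimension $O(H^{-d})$ in every step of the backward Euler scheme and prove the energy error $O(\tau+H)$. Second-order rates and savings from less frequent updates are supported there by experiments and heuristics. A space–time method for coefficients that also oscillate rapidly in time is announced in [21]; we do not consider that regime.

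Our main result is that neither the low order nor the updates are necessary. A single space of dimension $O(H^{-d})$, spanned by localized functions, gives the error $O(\tau^q+H^r)$ for any prescribed orders, with no coupling of $\tau$ and $H$. The reason is that the part of the solution on the scale $H_\ell\ge H$ has size $H_\ell^r$. Its dependence on time therefore only has to be resolved to relative accuracy $(H/H_\ell)^r$. We use many snapshots of $a$ on coarse meshes, where LOD spaces are small, and boundedly many on the mesh of width $H$.

We also determine what is possible. Let $a$ have $m$ bounded time derivatives and let the source have $r-1$ spatial derivatives. Then an accuracy $\varepsilon$ requires at least of the order of $\varepsilon^{-d/r}$ unknowns and $\varepsilon^{-1/(m-1)}$ time samples of $a$. We attain both numbers for $m\ge r+2$. For $m=r+1$ we attain the second, and the first up to an arbitrarily small power. Moreover, the rate $H$ in [13] is sharp for the spaces used there, so the second-order rate expected in [13, Sec. 5] does not hold uniformly in the coefficient.

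Several ingredients are borrowed. Iterated corrections come from [8, 9] and are related to the source corrections of [7]. The balancing of levels is the sparse grid principle [4], as in multilevel collocation [20]. Multilevel multiscale bases for waves appear in [17], and snapshot spaces for parametric or time-dependent data in [1, 18]. The localization is that of [10]. The time-stepping analysis follows the pattern of [3, 16], and smoothing the coefficient in time goes back to [5].

Section 1 fixes the setting. Section 2 contains the scheme and the main theorem, which is proved in Section 3. Section 4 treats sampled coefficients and minimal smoothness, and Section 5 gives the lower bounds.

## 1 Setting

Let $\Omega\subset\mathbb R^d$ be a bounded polyhedral Lipschitz domain and $T>0$. We write $\mathcal H=L^2(\Omega)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The space $\mathcal V$, normed by $\|v\|_{\mathcal V}=\|\nabla v\|$, is either $H_0^1(\Omega)$ or its piecewise linear finite element subspace on a shape-regular fine mesh $\mathcal T_h$. In the second case errors are measured against the fine-scale solution, as in [13].

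The coefficient $a\in C^m([0,T],L^\infty(\Omega))$, with $m\ge2$ unless stated otherwise, satisfies
$$0<c_a\le a\le C_a,\qquad |\partial_t^i a|\le C_a\quad(1\le i\le m). \tag{1.1}$$
With $\langle A(t)v,w\rangle=(a(t)\nabla v,\nabla w)$, we consider
$$\ddot u+A(t)u=f\ \text{ in }\mathcal V',\qquad u(0)=u^0,\quad \dot u(0)=v^0. \tag{1.2}$$
We put $y=(u,\dot u)$ and $\mathcal X=\mathcal V\times\mathcal H$. On $\mathcal X$ we also use the equivalent norms $\|(v,w)\|_t^2=\langle A(t)v,v\rangle+\|w\|^2$. For $\lambda=\sup|\partial_ta|/c_a$, their inner products satisfy
$$|(x,x')_t-(x,x')_s|\le\lambda|t-s|\,\|x\|_t\|x'\|_t . \tag{1.3}$$
Sources are taken from
$$\mathsf F_r=\bigcap_{n=1}^r C^n([0,T],H^{r-n}(\Omega)).$$

Constants hidden in $\lesssim$ may depend on $\Omega$, $T$, $c_a$, $C_a$, the mesh regularity and the fixed parameters of the method. They never depend on $h$, $H$, $\tau$, on the parameters $k$, $\delta$, $N$ below, or on the spatial variations of $a$.

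**Lemma 1.1.** *(a) Let $\ddot w+Aw=F_0+F_1$ with zero initial values and $F_1(0)=0$. Then*
$$\|w(t)\|_{\mathcal V}+\|\dot w(t)\|\lesssim\int_0^t\|F_0\|+\|\dot F_1\|_{\mathcal V'}\,ds .$$
*This only uses the bounds on $a$ and $\partial_ta$.*

*(b) Let $0<\delta\le T$ and $a\in C^{n+1}([0,T],L^\infty(\Omega))$ with $|\partial_t^ia|\lesssim\delta^{1-i}$ for $1\le i\le n+1$. Let $u^0=v^0=0$, $f\in C^n([0,T],\mathcal H)$, and $f^{(i)}(0)=0$ for $i<n$. Then $y\in C^n([0,T],\mathcal X)$ and*
$$\|y^{(n)}(t)\|_{\mathcal X}\lesssim\delta^{-n}\max_{i\le n}\,\delta^i\|f^{(i)}\|_{C([0,T],\mathcal H)}.$$

*Proof.* For (a), test with $\dot w$, integrate $\langle F_1,\dot w\rangle$ by parts in time, and use Gronwall's lemma.

For (b), the function $w=u^{(n)}$ has zero initial values and solves the equation in (a) with $F_0=f^{(n)}$ and $F_1=-\sum_{i=1}^n\binom niA^{(i)}u^{(n-i)}$. Here
$$\|\dot F_1\|_{\mathcal V'}\lesssim\|w\|_{\mathcal V}+\sum_{i=1}^n\delta^{-i}\|u^{(n-i)}\|_{\mathcal V}.$$
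Induction on $n$ and Gronwall's lemma give the bound. For $\mathcal V=H_0^1(\Omega)$, these computations and the continuity in time are justified by the usual Galerkin and density arguments [12, Ch. 3, Sec. 8]. ∎

## 2 Fully discrete multilevel orthogonal decomposition

We first build the space and then state the scheme and the main result. Fix orders $r,q\in\mathbb N$, set $p=\max\{r,q\}$, and assume that $m$ and a number $\theta$ satisfy
$$m\ge p+1,\qquad \frac r{m-1}<\theta<d. \tag{2.1}$$

### 2.1 Multilevel localized orthogonal decomposition

**Coarse spaces.** Let $\mathcal T_0,\dots,\mathcal T_L$ be nested, shape-regular, quasi-uniform simplicial meshes of widths $H_\ell=2^{-\ell}H_0$. Here $H_0$ is fixed and $H=H_L$. If a fine mesh is used, it refines $\mathcal T_L$. Let $V_\ell\subset\mathcal V$ be the piecewise linear space on $\mathcal T_\ell$. Let $\mathbb P_\ell$ be the space of discontinuous piecewise polynomials of degree at most $r-2$, with $\mathbb P_\ell=\{0\}$ for $r=1$.

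We write $\mathsf N(D)$ for the union of the elements of $\mathcal T_\ell$ touching a set $D$. We use projections $I_\ell:\mathcal V\to V_\ell$ with
$$H_\ell^{-1}\|v-I_\ell v\|_{L^2(K)}+\|\nabla(v-I_\ell v)\|_{L^2(K)}\lesssim\|\nabla v\|_{L^2(\mathsf N(K))},\qquad K\in\mathcal T_\ell, \tag{2.2}$$
for example those of [15, Sec. 3.3]. Set $W_\ell=\ker I_\ell$.

**Fine-scale solvers.** For a closed subspace $S\subset\mathcal V$, define $G_S(t):\mathcal V'\to S$ by
$$\langle A(t)G_S(t)F,w\rangle=\langle F,w\rangle,\qquad w\in S.$$
We abbreviate $G=G_{\mathcal V}$ and $G_\ell=G_{W_\ell}$. Then $(\mathrm{Id}-G_\ell(s)A(s))V_\ell$ is the ideal LOD space of the coefficient $a(s)$.

To localize $G_\ell$, let $x$ run through all vertices of $\mathcal T_\ell$. Let $W_{\ell,x}$ consist of the functions in $W_\ell$ that vanish outside $\mathsf N(\mathsf N(\{x\}))$, and let $\kappa\ge2$ bound the overlap of these patches on all levels. Define
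$$Q_\ell(s)=\frac1\kappa\sum_xG_{W_{\ell,x}}(s),\qquad B_\ell(s)=\sum_{i=0}^{k-1}\bigl(\mathrm{Id}-Q_\ell(s)A(s)\bigr)^iQ_\ell(s). \tag{2.3}$$
Thus $B_\ell(s)$ consists of $k$ sweeps of patch problems and enlarges supports by $O(kH_\ell)$.

**Time-independent multiscale space.** Let $J=[0,T]$ and $\Lambda_\nu=2^{\lceil\theta\nu\rceil}$. Let $\Theta_\nu$ be the set of $(m-1)\Lambda_\nu+1$ equidistant points of $J$, including the end points. Then $\Theta_\nu\subset\Theta_{\nu+1}$. Starting from $Z_\ell^0=\{0\}$, define for $0\le\ell\le L$
$$Z_\ell^{j+1}=\sum_{i=0}^{\ell}\ \sum_{s\in\Theta_{\ell-i}}\Bigl[\bigl(\mathrm{Id}-B_i(s)A(s)\bigr)V_i+B_i(s)\bigl(\mathbb P_i+Z_i^j\bigr)\Bigr],\qquad Z=Z_L^{\lceil r/2\rceil}. \tag{2.4}$$
For $r=1$ this is a sum of ordinary localized LOD spaces on different levels and at different times. The space does not depend on $f$.

### 2.2 Fully discrete scheme

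Let $\Pi$ be the $\mathcal H$-orthogonal projection onto $Z$. Define $A_Z(t):Z\to Z$ by $(A_Z(t)v,w)=\langle A(t)v,w\rangle$ for $v,w\in Z$. On $Z\times Z$ set
$$\mathcal A(t)(v,w)=(w,-A_Z(t)v),\qquad\mathcal F(t)=(0,\Pi f(t)).$$
Note that $(\mathcal A(t)x,x)_t=0$.

Let $(\alpha_{ij}),(\beta_j),(c_j)$ be the $q$-stage Gauss or Radau IIA method. For $q=2$ we also admit the one-stage Gauss method, that is, the implicit midpoint rule. With $t_n=n\tau$, the approximations $y_H^n=(u_H^n,v_H^n)$ are given by
$$Y_i=y_H^n+\tau\sum_j\alpha_{ij}K_j,\qquad K_j=\mathcal A(t_n+c_j\tau)Y_j+\mathcal F(t_n+c_j\tau),\qquad y_H^{n+1}=y_H^n+\tau\sum_j\beta_jK_j. \tag{2.5}$$
The starting value $y_H^0$ is the $(\cdot,\cdot)_0$-orthogonal projection of $(u^0,v^0)$ onto $Z\times Z$.

**Theorem 2.1.** *Assume (1.1) and (2.1). Let $f\in\mathsf F_r$ and*
$$u\in C^{p+2}([0,T],\mathcal H)\cap C^{p+1}([0,T],\mathcal V),$$
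*and let $M$ be the sum of the corresponding norms of $f$ and $u$. Let $k\ge\theta m\log(H_0/H)/|\log\mu|$, with $\mu\in(0,1)$ from Lemma 3.1. Then*
$$\dim Z\lesssim H^{-d}.$$
*Moreover, there is $\tau_0>0$, depending only on $\lambda$ and the Runge–Kutta method, such that for $\tau\le\tau_0$ the scheme (2.5) is uniquely solvable and*
$$\|u_H^n-u(t_n)\|_{\mathcal V}+\|v_H^n-\dot u(t_n)\|\lesssim M(\tau^q+H^r),\qquad t_n\le T .$$

The proof concludes Section 3.

**Remark 2.2.** A number $\theta$ as in (2.1) exists for all $m\ge p+1$ if $d\ge2$, and for $m\ge\max\{r+2,q+1\}$ if $d=1$. For $r=q=1$, the assumptions on $u$ and $f$ are those of [13], while $a$ needs one more time derivative (two more if $d=1$).

By Lemma 1.1, $M$ is bounded by the data alone if $m\ge p+2$, $u^0=v^0=0$, $f\in\mathsf F_r\cap C^{p+1}([0,T],\mathcal H)$, and $f^{(n)}(0)=0$ for $n\le p$. Theorem 5.3 shows that bounds on $a$ and $\partial_ta$ alone yield no uniform convergence for methods that sample $a$ in time.

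**Remark 2.3.** The recursion (2.4) produces $O(H^{-d})$ spanning functions in total, whereas [13] computes that many in each step. A function descending from a basis function of $V_i$ or $\mathbb P_i$ has support of diameter $O(kH_i)$. The spanning functions may be linearly dependent, and we make no claim about the conditioning of a basis chosen from them.

## 3 Error analysis

For use in Section 4, we work on an arbitrary interval $J=[t_*,t_*+\delta]\subset[0,T]$, with $Z$ defined by (2.4) for this $J$. Of (1.1) we keep only the bounds on $a$ and $\partial_ta$. We assume on $J$
$$\begin{aligned}|\partial_t^ia|&\lesssim\delta^{-i}&&(i\le m),\\ \|y^{(n)}\|_{\mathcal X}&\lesssim M\delta^{-n}&&(n\le p+1),\\ \|f^{(n)}\|_{H^\sigma}&\lesssim M\delta^{-n-\sigma}&&(\sigma<r,\ n+\sigma\le r).\end{aligned} \tag{3.1}$$
Theorem 2.1 corresponds to $J=[0,T]$. The condition on $k$ reads $\mu^k\le2^{-\theta mL}$.

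### 3.1 Approximation properties of the multiscale space

Repeated differentiation of $\dot G_S=-G_S\dot AG_S$ gives $\|G_S^{(i)}F\|_{\mathcal V}\lesssim\delta^{-i}\|F\|_{S'}$ for $i\le m$, uniformly in $S$. By (2.2) we have $\|w\|\lesssim H_\ell\|w\|_{\mathcal V}$ on $W_\ell$. Hence, for $z\in\mathcal H$ and $i\le m$,
$$\|G^{(i)}(t)z\|_{\mathcal V}\lesssim\delta^{-i}\|z\|,\qquad\|G_\ell^{(i)}(t)z\|_{\mathcal V}\lesssim\delta^{-i}H_\ell\|z\|. \tag{3.2}$$

The localization estimate is that of [10]; we include its short proof.

**Lemma 3.1.** *There is $\mu\in(0,1)$, depending only on $C_a/c_a$, the mesh regularity and the constant in (2.2), such that*
$$\|(G_\ell(s)-B_\ell(s))F\|_{\mathcal V}\lesssim\mu^k\|F\|_{\mathcal V'}.$$

*Proof.* Equip $W_\ell$ with the inner product $\langle A(s)\cdot,\cdot\rangle$ and its norm $|\cdot|$. The operators $T_x=G_{W_{\ell,x}}(s)A(s)$ are orthogonal projections. The bounded overlap gives $\sum_x|T_xw|^2\le\kappa|w|^2$.

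Let $\varphi_x$ be the hat functions of $\mathcal T_\ell$. Let $\mathcal J$ be the nodal interpolation on $\mathcal T_h$, or the identity if $\mathcal V=H_0^1(\Omega)$. For $w\in W_\ell$, the functions $w_x=(\mathrm{Id}-I_\ell)\mathcal J(\varphi_xw)$ lie in $W_{\ell,x}$ and sum to $w$. By (2.2) and the $H^1$-stability of $\mathcal J$ on piecewise quadratics,
$$\sum_x|w_x|^2\lesssim\|w\|_{\mathcal V}^2+H_\ell^{-2}\|w\|^2\lesssim|w|^2 .$$
From $|w|^2=\sum_x\langle A(s)T_xw,w_x\rangle$ and the Cauchy–Schwarz inequality we get $|w|^2\lesssim\sum_x|T_xw|^2$.

Thus the self-adjoint operator $Q_\ell A=\kappa^{-1}\sum_xT_x$ on $W_\ell$ has spectrum in $[1-\mu,1]$ for some $\mu\in(0,1)$. Since $Q_\ell=Q_\ell AG_\ell$, (2.3) gives $G_\ell-B_\ell=(\mathrm{Id}-Q_\ell A)^kG_\ell$. ∎

The next lemma is the core of the argument. One step of the recursion (2.4) approximates the solution operator and its time derivatives at all times of $J$.

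**Lemma 3.2.** *Let $0\le n<m$ and $1\le\sigma<\theta(m-n)$. Suppose that $z\in\mathcal H$ satisfies*
$$\|z\|\le\Gamma,\qquad\operatorname{dist}_{\mathcal H}(z,\mathbb P_i+Z_i^j)\le\Gamma H_i^{\sigma-1}\quad(0\le i\le\ell).$$
*Then, for all $t\in J$,*
$$\operatorname{dist}_{\mathcal V}\bigl(G^{(n)}(t)z,\,Z_\ell^{j+1}\bigr)\lesssim\Gamma\delta^{-n}H_\ell^\sigma .$$

*Proof.* *Step 1: Decomposition into levels.* Let $z_i$ be the $\mathcal H$-orthogonal projection of $z$ onto $\mathbb P_i+Z_i^j$. Put
$$E_i(s)=G(s)z-G_i(s)(z-z_i),\qquad E_{-1}=0,\qquad D_i=E_i-E_{i-1}.$$
Then
$$G(s)z=G_\ell(s)(z-z_\ell)+\sum_{i=0}^\ell D_i(s). \tag{3.3}$$
By (3.2), the $n$th derivative of the first term already satisfies the asserted bound.

For $i\ge1$ we have $D_i=G_{i-1}(z-z_{i-1})-G_i(z-z_i)$. Hence (3.2) also gives
$$\max_J\|D_i^{(m)}\|_{\mathcal V}\lesssim\Gamma\delta^{-m}H_i^\sigma . \tag{3.4}$$
This holds for $i=0$ as well, because $H_0$ is fixed.

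*Step 2: Snapshot times.* Let $\xi=I_iG(s)z\in V_i$, so that $\|\xi\|_{\mathcal V}\lesssim\Gamma$. Since $G(s)z-\xi\in W_i$, this difference equals $G_i(s)(z-A(s)\xi)$. Therefore
$$E_i(s)=\bigl(\mathrm{Id}-G_i(s)A(s)\bigr)\xi+G_i(s)z_i .$$
For $s\in\Theta_{\ell-i}$, replacing $G_i$ by $B_i$ in this formula produces an element of $Z_\ell^{j+1}$. By Lemma 3.1, the replacement changes $E_i(s)$ by $O(\mu^k\Gamma)$. The same applies to $E_{i-1}(s)$, since $\Theta_{\ell-i}\subset\Theta_{\ell-i+1}$. Thus
$$\operatorname{dist}_{\mathcal V}(D_i(s),Z_\ell^{j+1})\lesssim\mu^k\Gamma,\qquad s\in\Theta_{\ell-i}. \tag{3.5}$$

*Step 3: Interpolation in time.* Let $\Lambda=\Lambda_{\ell-i}$. Divide $J$ into $\Lambda$ equal closed cells and choose one containing $t$. It contains $m$ points $s\in\Theta_{\ell-i}$. Differentiating the Lagrange interpolant at these points gives real weights $w_s$ with $\sum_s|w_s|\lesssim(\Lambda/\delta)^n$. By Taylor's theorem,
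$$\Bigl\|D_i^{(n)}(t)-\sum_sw_sD_i(s)\Bigr\|_{\mathcal V}\lesssim(\delta/\Lambda)^{m-n}\max_J\|D_i^{(m)}\|_{\mathcal V}.$$
Since $\theta m>\sigma$, we have
$$\mu^k\le2^{-\theta m(\ell-i)}2^{-\theta mi}\lesssim\Lambda^{-m}H_i^\sigma .$$
Together with (3.4) and (3.5), this yields
$$\operatorname{dist}_{\mathcal V}(D_i^{(n)}(t),Z_\ell^{j+1})\lesssim\Gamma\delta^{-n}\Lambda^{n-m}H_i^\sigma\le\Gamma\delta^{-n}H_\ell^\sigma\,2^{-(\ell-i)(\theta(m-n)-\sigma)} .$$
The sum over $i$ is a convergent geometric series, and (3.3) proves the claim. ∎

We now feed the wave equation into this lemma. Each step of the recursion gains two orders.

**Proposition 3.3.** *Let $n,\sigma\in\mathbb N_0$ with $\sigma\le\min\{2j,r\}$ and $n+\sigma\le r+1$. Then*
$$\operatorname{dist}_{\mathcal V}(u^{(n)}(t),Z_\ell^j)\lesssim M\delta^{-n}(H_\ell/\delta)^\sigma,\qquad t\in J,\quad 0\le\ell\le L .$$

*Proof.* For $\sigma=0$ this is (3.1), which settles $j=0$. We proceed by induction on $j$ and assume $\sigma\ge1$, so that $n\le r<m$. With $g=f-\ddot u$, equation (1.2) reads $u=Gg$. Hence
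$$u^{(n)}(t)=\sum_{\nu=0}^n\binom n\nu G^{(n-\nu)}(t)\,g^{(\nu)}(t).$$
We check the assumptions of Lemma 3.2 for $z=g^{(\nu)}(t)$, with $j-1$ in place of $j$ and $\Gamma\simeq M\delta^{-\nu-\sigma}$.

By (3.1), $\|z\|\lesssim M\delta^{-\nu-1}\lesssim\Gamma$. This suffices if $\sigma=1$. For $\sigma\ge2$, polynomial approximation and (3.1) give
$$\operatorname{dist}_{\mathcal H}(f^{(\nu)},\mathbb P_i)\lesssim H_i^{\sigma-1}\|f^{(\nu)}\|_{H^{\sigma-1}}\lesssim\Gamma H_i^{\sigma-1}.$$
In this case $\mathbb P_i$ contains the piecewise constants. The Poincaré inequality and the induction hypothesis for the pair $(\nu+2,\sigma-2)$ therefore give
$$\operatorname{dist}_{\mathcal H}(u^{(\nu+2)},\mathbb P_i+Z_i^{j-1})\lesssim H_i\operatorname{dist}_{\mathcal V}(u^{(\nu+2)},Z_i^{j-1})\lesssim M\delta^{-\nu-\sigma}H_i^{\sigma-1}.$$

Finally, $n'=n-\nu$ satisfies $\sigma\le\min\{r,r+1-n'\}$. Since $r\le m-1$, this implies
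$$\frac{\sigma}{m-n'}\le\frac r{m-1}<\theta .$$
So Lemma 3.2 applies and bounds the distance of the $\nu$th term from $Z_\ell^j$ by a multiple of $M\delta^{-n-\sigma}H_\ell^\sigma$. ∎

**Corollary 3.4.** *Let $R(t)=G_Z(t)A(t)$ be the Ritz projection onto $Z$, and put $\tilde u=Ru$ and $\rho=u-\tilde u$. On $J$,*
$$\|\rho\|_{\mathcal V}+\delta\|\dot\rho\|_{\mathcal V}+\delta^2\|\ddot\rho\|\lesssim M(H/\delta)^r,\qquad\|\tilde u^{(n)}\|_{\mathcal V}\lesssim M\delta^{-n}\quad(n\le q+1).$$

*Proof.* We have $\|R^{(i)}\|_{\mathcal V\to\mathcal V}\lesssim\delta^{-i}$ for $i\le m$, which gives the second bound.

The operator $\mathrm{Id}-R(t)$ vanishes on the fixed space $Z$ for every $t$, and so do its time derivatives. Hence
$$\|(\mathrm{Id}-R)^{(i)}v\|_{\mathcal V}\lesssim\delta^{-i}\operatorname{dist}_{\mathcal V}(v,Z).$$
The Leibniz rule and Proposition 3.3, with $\sigma=r$ and $n\le1$, now bound all terms except the contribution $(\mathrm{Id}-R)\ddot u$ to $\ddot\rho$.

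Lemma 3.2 with $n=0$ and $\sigma=1$ shows $\operatorname{dist}_{\mathcal V}(G(t)z,Z)\lesssim H\|z\|$ for all $z\in\mathcal H$. The Aubin–Nitsche argument and Proposition 3.3, with $n=2$ and $\sigma=r-1$, then give
$$\|(\mathrm{Id}-R)\ddot u\|\lesssim H\operatorname{dist}_{\mathcal V}(\ddot u,Z)\lesssim M\delta^{-1}(H/\delta)^r .\qquad∎$$

### 3.2 Analysis of the fully discrete scheme

We use three facts about the Gauss and Radau IIA methods [6, Secs. IV.5, IV.12, IV.14].

1. The $q$-stage methods are collocation methods with $c_j\in(0,1]$. The rows of $\alpha$ and the weights $\beta$ integrate polynomials of degree less than $q$ exactly over $[0,c_i]$ and $[0,1]$, respectively.
2. The weights $\beta_i$ are positive, and the matrix $(\beta_i\alpha_{ij}+\beta_j\alpha_{ji}-\beta_i\beta_j)$ is positive semidefinite.
3. The matrix $\alpha$ is invertible, and $\operatorname{diag}(\gamma_i)\alpha^{-1}$ has a positive definite symmetric part for some $\gamma_i>0$.

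In this subsection $t_n=t_*+n\tau$.

**Lemma 3.5.** *There are $\tau_0,C_0>0$, depending only on $\lambda$ and the method, such that for $\tau\le\tau_0$ the system*
$$E_i=e+\tau\sum_j\alpha_{ij}K_j+d_i,\qquad K_j=\mathcal A(t_n+c_j\tau)E_j,\qquad e^+=e+\tau\sum_j\beta_jK_j+d_0$$
*in $Z\times Z$ is uniquely solvable for given $e$ and $d_i$, and*
$$\|e^+\|_{t_{n+1}}\le \mathrm e^{C_0\tau}\|e\|_{t_n}+C_0\max_{i\ge0}\|d_i\|_{t_n}.$$

*Proof.* All norms and inner products are taken at $t_n$. Let $b=\|e\|+\max_i\|d_i\|$ and $|E|=\max_i\|E_i\|$. From
$$\tau K_i=\sum_j(\alpha^{-1})_{ij}(E_j-e-d_j)$$
we obtain $\tau\|K_i\|\lesssim|E|+b$. Since $(K_i,E_i)_{t_n+c_i\tau}=0$, (1.3) gives
$$|(\tau K_i,E_i)|\lesssim\tau(|E|+b)|E| . \tag{3.6}$$
Test the formula for $\tau K_i$ with $\gamma_iE_i$ and sum over $i$. Fact 3 yields
$$|E|^2\lesssim\tau(|E|+b)|E|+b|E| .$$
For small $\tau$ it follows that $|E|+\tau\max_i\|K_i\|\lesssim b$. This proves uniqueness, and hence existence.

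By linearity we may treat two cases separately. If $e=0$, the last bound gives $\|e^+\|\lesssim\max_i\|d_i\|$. If all $d_i$ vanish, expanding the square and using Fact 2 and (3.6) gives
$$\|e^+\|^2\le\|e\|^2+2\sum_i\beta_i(\tau K_i,E_i)\le(1+C\tau)\|e\|^2 .$$
By (1.3), passing to the norm at $t_{n+1}$ costs a factor of at most $(1+\lambda\tau)^{1/2}$. ∎

**Proposition 3.6.** *Assume (3.1) and $\tau\le\tau_0$. Start (2.5) at $t_*$ from the $(\cdot,\cdot)_{t_*}$-orthogonal projection of some $y_*\in\mathcal X$ onto $Z\times Z$. Then, for $t_n\in J$,*
$$\|y_H^n-y(t_n)\|_{t_n}\le\mathrm e^{C_0n\tau}\|y_*-y(t_*)\|_{t_*}+CM\delta^{-1}\bigl((\tau/\delta)^q+(H/\delta)^r\bigr).$$

*Proof.* Let $\tilde y=(\tilde u,\partial_t\tilde u)\in Z\times Z$. Write $\tilde y=\phi-\chi$ with
$$\phi=(\tilde u,\Pi\dot u),\qquad\chi=(0,\Pi\dot\rho).$$
Testing (1.2) with elements of $Z$ shows $\Pi\ddot u+A_Z\tilde u=\Pi f$. Thus
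$$\dot\phi=\mathcal A\tilde y+\mathcal F .$$
By Corollary 3.4 and (3.1),
$$\|\phi^{(i)}\|_{\mathcal X}\lesssim M\delta^{-i}\quad(i\le q+1),\qquad\|y-\tilde y\|_{\mathcal X}+\delta\|\dot\chi\|_{\mathcal X}\lesssim M\delta^{-1}(H/\delta)^r .$$

Insert the nodal values $\tilde y(t_n)$ and the stage values $\tilde y(t_n+c_i\tau)$ into (2.5). The stage defects are
$$\Bigl[\phi(t_n+c_i\tau)-\phi(t_n)-\tau\sum_j\alpha_{ij}\dot\phi(t_n+c_j\tau)\Bigr]-\bigl[\chi(t_n+c_i\tau)-\chi(t_n)\bigr].$$
The defect of the update has the same form, with $1$ and $\beta_j$ in place of $c_i$ and $\alpha_{ij}$. By Fact 1 and Taylor's theorem, all defects are bounded by a multiple of
$$M(\tau/\delta)^{q+1}+\tau M\delta^{-2}(H/\delta)^r. \tag{3.7}$$

For the midpoint rule with $q=2$, we keep the stage value but use the nodal values $\tilde y(t_n)-\frac{\tau^2}8\ddot\phi(t_n)$. Taylor's theorem gives
$$\phi(t_n+\tfrac\tau2)-\phi(t_n)-\tfrac\tau2\dot\phi(t_n+\tfrac\tau2)=-\tfrac{\tau^2}8\ddot\phi(t_n)+O\bigl(M(\tau/\delta)^3\bigr),$$
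so the second-order term cancels in the stage defect. The defect of the update is $O(M(\tau/\delta)^3)$ apart from the increment of $\chi$. Hence (3.7) holds again, and the nodal values have changed by $O(M(\tau/\delta)^2)$.

The differences between the numerical and the inserted values satisfy the system of Lemma 3.5, with the negative defects as $d_i$. The initial projection does not increase the distance to the inserted initial value, which lies in $Z\times Z$. Summing (3.7) over at most $\delta/\tau$ steps and adding the bound for $y-\tilde y$ completes the proof. ∎

*Proof of Theorem 2.1.* Solvability follows from Lemma 3.5. The error estimate is Proposition 3.6 with $J=[0,T]$ and $y_*=y(0)$.

For the dimension, suppose that $Z_i^j$ has $O(2^{id})$ spanning functions for all $i$. The same holds for $V_i$ and $\mathbb P_i$. Since $\theta<d$, the number of spanning functions of $Z_\ell^{j+1}$ is bounded by a multiple of
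$$\sum_{i=0}^\ell2^{\theta(\ell-i)}2^{id}\lesssim2^{\ell d}.$$
Induction over the fixed number $\lceil r/2\rceil$ of steps gives $\dim Z\lesssim H^{-d}$. ∎

## 4 Practical aspects

The scheme (2.5) still evaluates $a$ at all stage times. We now replace $a$ by an interpolant built from few samples. The same device lowers the required smoothness. In this section
$$u^0=v^0=0,\qquad f\in\mathsf F_r,\qquad f^{(n)}(0)=0\quad(n<r),$$
and constants may depend on the stated norms of $f$.

### 4.1 Sampling the coefficient

Let $\delta=T/N$. Let $\pi_j$ be the polynomial of degree $m-1$ in $t$ that interpolates $a$ at $m$ consecutive points of $\{0,\delta,\dots,T\}$, including $j\delta$. Let $\{\zeta_j\}_{j=0}^N$ be a smooth partition of unity on $[0,T]$, with $\zeta_j$ supported in $|t-j\delta|\le\delta$ and $|\zeta_j^{(i)}|\lesssim\delta^{-i}$. Set
$$a_N=\sum_j\zeta_j\pi_j .$$
Then
$$|\partial_t^i(a-a_N)|\lesssim\delta^{m-i}\quad(i\le m),\qquad|\partial_t^ia_N|\lesssim\delta^{m-i}\quad(i>m). \tag{4.1}$$
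The first bound follows from $a-a_N=\sum_j\zeta_j(a-\pi_j)$ and the interpolation error estimate. For the second, write $a_N=\pi_j+\sum_l\zeta_l(\pi_l-\pi_j)$ near $j\delta$, where the polynomials $\pi_l-\pi_j$ are $O(\delta^m)$. We take $N\ge m$ so large that $a_N\ge c_a/2$.

Let $\bar u$ solve (1.2) with coefficient $a_N$ and a source $\bar f$, and let $\bar y=(\bar u,\partial_t\bar u)$. Then $u-\bar u$ solves the equation with coefficient $a_N$ and right-hand side
$$f-\bar f+(A_N-A)u .$$
Lemma 1.1(b) bounds $u$ in $C^1([0,T],\mathcal V)$. By (4.1), the term $(A_N-A)u$ vanishes at $t=0$ and satisfies
$$\|\partial_t((A_N-A)u)\|_{\mathcal V'}\lesssim\delta^{m-1}. \tag{4.2}$$

**Theorem 4.1.** *Let $m\ge r+2$, $f\in C^{r+1}([0,T],\mathcal H)$ and $f^{(r)}(0)=0$. Apply the method of Theorem 2.1 with $q=r$ to the coefficient $a_N$. It uses $N+1$ time samples of $a$ and one space of dimension $O(H^{-d})$, and*
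$$\|y_H^n-y(t_n)\|_{\mathcal X}\lesssim\tau^r+H^r+N^{1-m}.$$

*Proof.* Take $\bar f=f$. Lemma 1.1(a) and (4.2) give $\|y-\bar y\|_{\mathcal X}\lesssim N^{1-m}$. By (4.1), $a_N$ satisfies (1.1) with constants independent of $N$. By Remark 2.2, Theorem 2.1 applies to $\bar u$ with $M\lesssim1$. ∎

Every stiffness matrix in (2.5) is now a linear combination of boundedly many of $N+1$ precomputed matrices.

### 4.2 Minimal smoothness in time

By Theorem 5.3 below, order $r$ from $O(H^{-1})$ samples requires $m\ge r+1$. We treat the borderline case by using one space for each sampling interval.

**Theorem 4.2.** *Let $m=r+1$ and $\eta>0$. There is a scheme of the form (2.5), with one space on each interval $[j\delta,(j+1)\delta]$, that uses $N+1$ time samples of $a$, spaces of dimension $O(N^{d+\eta})$, and $O(N^{1+\eta})$ time steps, and satisfies*
$$\|y_H^n-y(t_n)\|_{\mathcal X}\lesssim N^{-r}.$$
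*The constants depend on $\eta$.*

*Proof.* *Step 1: Smoothing the source.* Extend $f$ by zero to $t<0$. Extend it to $x\in\mathbb R^d$ by an operator that is bounded on all Sobolev spaces [19, Ch. VI]. Take kernels in $C_c^\infty(\mathbb R^d)$ and $C_c^\infty(0,1)$ with integral one and vanishing moments of orders $1,\dots,r-1$, and scale them to width $\delta$. Let $f^\sharp$ be the convolution of $f$ in space, and $\bar f$ the convolution of $f^\sharp$ in time.

The Fourier transform in space and Taylor's theorem in time give, respectively,
$$\|\partial_t(f-f^\sharp)\|_{\mathcal V'}\lesssim\delta^r\|\partial_tf\|_{H^{r-1}},\qquad\|f^\sharp-\bar f\|\lesssim\delta^r\|f^{(r)}\|_{C([0,T],\mathcal H)} .$$
Also $(f-f^\sharp)(0)=0$. Lemma 1.1(a) and (4.2) therefore yield $\|y-\bar y\|_{\mathcal X}\lesssim\delta^r$.

*Step 2: The smoothed problem.* All time derivatives of $\bar f$ vanish at $t=0$, and $\|\bar f^{(n)}\|_{H^\sigma}\lesssim\delta^{-n-\sigma}$ for all $n$ and $\sigma$. By (4.1), $|\partial_t^ia_N|\lesssim\delta^{1-i}$ for all $i\ge1$. By Lemma 1.1(b), the smoothed problem satisfies (3.1) with $M=1$ on each sampling interval, for any fixed choice of the orders.

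Choose an integer $\bar r\ge d(r+2)/\eta$. On each interval, use the construction of Section 2 for $a_N$ and $\bar f$, with $(\bar r,\bar r,\bar r+2)$ in place of $(r,q,m)$. Take
$$H\simeq\tau\simeq\delta^{1+\eta/d},\qquad\delta/\tau\in\mathbb N,$$
and start each interval from the projection of the last value of the preceding one.

By Proposition 3.6, each interval amplifies the incoming error by at most $\mathrm e^{C_0\delta}$ and adds $O(\delta^{-1+\bar r\eta/d})=O(\delta^{r+1})$. The $N$ intervals thus contribute $O(\delta^r)$ in total. The dimensions are $O(H^{-d})=O(N^{d+\eta})$, and there are $O(N^{1+\eta/d})$ steps. ∎

## 5 Lower bounds

Here $\mathcal V=H_0^1(\Omega)$ and $u^0=v^0=0$. Fix a closed cube $\Omega_0\subset\Omega$. Fix $\vartheta\in C^\infty([0,T])$ that vanishes near $0$ and equals one on $[T/2,T]$.

Fix also a nonzero $\varphi\in C_c^\infty((0,1)^d)$ with mean zero. For $\omega\in\mathbb N$, divide $\Omega_0$ into $\omega^d$ equal cubes. Let $\varphi_j$ be the translated and dilated copy of $\varphi$ on the $j$th cube. Scaling and the Poincaré inequality give, for $\psi=\sum_j\xi_j\varphi_j$,
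$$\|\psi\|^2\simeq\omega^{-d}\sum_j\xi_j^2,\qquad\|\partial_1\psi\|\simeq\omega\|\psi\|,\qquad\|\psi\|_{H^\sigma}\lesssim\omega^\sigma\|\psi\|,\qquad\|\psi\|_{\mathcal V'}\lesssim\omega^{-1}\|\psi\|. \tag{5.1}$$

### 5.1 Number of unknowns

The first bound holds for every coefficient. It covers all spaces that depend on $a$ and on time, but not on $f$.

**Theorem 5.1.** *Let $a$ satisfy (1.1), and let $S\subset\mathcal V$ have dimension at most $n\in\mathbb N$. There is $\psi\in C_c^\infty(\Omega)$ with $\|\psi\|_{H^{r-1}}=1$ such that the solution for $f=\vartheta\psi$ satisfies*
$$\operatorname{dist}_{\mathcal V}(u(T),S)\gtrsim n^{-r/d}.$$

*Proof.* Choose $\omega\simeq n^{1/d}$ with $\omega^d>n$. By linearity, there is a normalized $\psi=\sum_j\xi_j\varphi_j$ for which $u(T)$ is $\mathcal V$-orthogonal to $S$.

Apply Lemma 1.1(a) first to $u$ and then to $\dot u$, placing the whole right-hand side in $F_1$. With Gronwall's lemma this gives $\|\ddot u\|\lesssim\|\psi\|_{\mathcal V'}$. Testing (1.2) at $t=T$ with $\psi$ and using (5.1), we obtain
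$$\|\psi\|^2\le C\omega^{-1}\|\psi\|^2+C\omega\|u(T)\|_{\mathcal V}\|\psi\|.$$
We may assume $\omega\ge2C$. Then $\|u(T)\|_{\mathcal V}\gtrsim\omega^{-1}\|\psi\|\gtrsim\omega^{-r}$. ∎

For the remaining bounds, fix $\zeta\in C_c^\infty(\Omega)$ with $\zeta=x_1$ on $\Omega_0$, and set
$$u_*=\vartheta\zeta,\qquad f_*=\ddot u_*-\Delta u_* .$$
The source $f_*$ is smooth and vanishes near $t=0$, and $u_*$ is its solution for $a=1$. If $u$ is its solution for another coefficient $a$, then Lemma 1.1(a) with $F_1=\nabla\cdot((a-1)\nabla u_*)$ shows
$$\|u-u_*\|_{C([0,T],\mathcal V)}\lesssim\sup|a-1|+\sup|\partial_ta| . \tag{5.2}$$

**Theorem 5.2.** *Let $S\subset\mathcal V$ have dimension at most $n\in\mathbb N$. There is a coefficient $a(t,x)=1+(t-T)b(x)$ with $|b|\le1/(2T)$ such that the solution for $f_*$ satisfies*
$$\operatorname{dist}_{\mathcal H}(\dot u(T),S)\gtrsim n^{-1/d}.$$

*Proof.* Choose $\omega\simeq n^{1/d}$ with $\omega^d\ge2n$. Consider the polytope of all $\xi\in[-1,1]^{\omega^d}$ for which $\psi=\sum_j\xi_j\varphi_j$ is $\mathcal V$-orthogonal to $S$. An extreme point has at most $n$ coordinates in $(-1,1)$. The corresponding $\psi$ therefore satisfies $\|\psi\|\simeq1$ and $|\nabla\psi|\lesssim\omega$.

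Put $b=\gamma\omega^{-1}\partial_1\psi$ with a small $\gamma>0$. Differentiating (1.2) at $t=T$ gives
$$(\nabla\dot u,\nabla\psi)=(\dot f_*-u^{(3)},\psi)-(b\nabla u_*,\nabla\psi)-(b\nabla(u-u_*),\nabla\psi).$$
The first term on the right is $O(1)$ by Lemma 1.1(b). The second has modulus $\gamma\omega^{-1}\|\partial_1\psi\|^2\simeq\gamma\omega$. The third is $O(\gamma^2\omega)$ by (5.2).

Fix $\gamma$ small, and then require $\omega$ to exceed a suitable constant. For every $w\in S$ we obtain
$$\omega\lesssim|(\nabla\dot u(T),\nabla\psi)|=|(\dot u(T)-w,\Delta\psi)|\lesssim\omega^2\|\dot u(T)-w\|.\qquad∎$$

All these coefficients satisfy $a(T)=1$, and all their time derivatives are uniformly bounded. A space constructed from $a(T)$ alone is the same for all of them and can be taken as $S$. The velocity computed by the backward Euler scheme of [13] lies in such a space. Its error against the exact solution is therefore at least of order $H$ for some coefficient of this family, for any patch size and step size, although the source is smooth. The same obstruction applies to higher-order or enriched spaces built from the frozen coefficient.

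### 5.2 Number of samples

**Theorem 5.3.** *Let $m\ge1$ and $s_1,\dots,s_N\in[0,T]$. There is a coefficient with $|\partial_t^i(a-1)|\le\frac12$ for $0\le i\le m$ and $a(s_j)=1$ for all $j$, such that the solution for $f_*$ satisfies*
$$\|(u-u_*)(T)\|_{\mathcal V}+\|(\dot u-\dot u_*)(T)\|\gtrsim N^{1-m}.$$

*Proof.* *Step 1: A test wave.* Fix a ball $U$ whose concentric double lies in $\Omega_0$. Fix an interval $I=[T-t_0,T]$, where $t_0$ is at most $T/2$ and at most the radius of $U$. Choose $\omega\simeq N$ so large that $\omega\ge1$ and
$$\int_U\sin^2(\omega(x_1-t))\,dx\ge|U|/4\qquad\text{for all }t.$$
Let $w$ solve $\ddot w=\Delta w$ with homogeneous Dirichlet conditions. As its Cauchy data at $T$, take those of $\cos(\omega(x_1-t))$, multiplied by a fixed cutoff in $C_c^\infty(\Omega)$ that equals one on $\Omega_0$.

By finite speed of propagation, $w=\cos(\omega(x_1-t))$ on $I\times U$. Energy conservation and one integration by parts give
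$$\|w(t)\|_{\mathcal V}\lesssim\omega,\qquad\|w(T)\|+\|\dot w(T)\|_{\mathcal V'}\lesssim1 .$$

*Step 2: A resonant perturbation.* Divide $I$ into $2N$ equal intervals. At least $N$ of them have no $s_j$ in their interior. Placing a bump in each of these gives $g\in C_c^\infty(I)$ with
$$0\le g\le1,\qquad g(s_j)=0,\qquad|g^{(i)}|\lesssim N^i,\qquad\int_I g\,dt\gtrsim1 .$$
Set $a=1+b$, where
$$b(t,x)=\gamma\omega^{-m}g(t)\mathbf 1_U(x)\sin(\omega(x_1-t)).$$
For small $\gamma$ the asserted bounds on $a$ hold. By (5.2), the difference $e=u-u_*$ satisfies $\|e\|_{\mathcal V}\lesssim\gamma\omega^{1-m}$.

Testing $\ddot e-\Delta e=\nabla\cdot(b\nabla u)$ with $w$ and integrating in time gives
$$(\dot e(T),w(T))-(e(T),\dot w(T))=-\int_I(b\nabla u_*,\nabla w)\,dt-\int_I(b\nabla e,\nabla w)\,dt .$$
The first term on the right equals
$$\gamma\omega^{1-m}\int_Ig(t)\int_U\sin^2(\omega(x_1-t))\,dx\,dt\gtrsim\gamma\omega^{1-m}.$$
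The second is $O(\gamma^2\omega^{2-2m})$, and hence $O(\gamma^2\omega^{1-m})$. The left-hand side is bounded by a multiple of $\|e(T)\|_{\mathcal V}+\|\dot e(T)\|$. A small fixed $\gamma$ proves the claim. ∎

A deterministic method that reads the coefficient at $N$ times, even adaptively chosen ones, cannot distinguish $1$ from the coefficient constructed for those times. Its worst-case error is thus at least of order $N^{1-m}$, which matches Theorems 4.1 and 4.2.

## Conclusion

A smooth dependence of a rough coefficient on time costs nothing in the order of convergence or in the asymptotic number of unknowns. One fixed space of dimension $O(H^{-d})$ yields the error $O(\tau^q+H^r)$. For $m\ge r+2$, both its dimension and the number of coefficient samples are optimal up to constants.

In the borderline case $m=r+1$, our result under assumptions on the data alone uses changing spaces and loses an arbitrarily small power in the dimension. We do not know whether either concession is necessary. A well-conditioned basis of $Z$ and a numerical study are left open.

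## References

[1] A. Abdulle, P. Henning, A reduced basis localized orthogonal decomposition, *J. Comput. Phys.* 295 (2015).

[2] A. Abdulle, P. Henning, Localized orthogonal decomposition method for the wave equation with a continuum of scales, *Math. Comp.* 86 (2017).

[3] L. A. Bales, Higher-order single-step fully discrete approximations for second-order hyperbolic equations with time-dependent coefficients, *SIAM J. Numer. Anal.* 23 (1986).

[4] H.-J. Bungartz, M. Griebel, Sparse grids, *Acta Numer.* 13 (2004).

[5] F. Colombini, E. De Giorgi, S. Spagnolo, Sur les équations hyperboliques avec des coefficients qui ne dépendent que du temps, *Ann. Scuola Norm. Sup. Pisa* 6 (1979).

[6] E. Hairer, G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed., Springer, 1996.

[7] F. Hellman, A. Målqvist, Contrast independent localization of multiscale problems, *Multiscale Model. Simul.* 15 (2017).

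[8] B. Kalyanaraman, F. Krumbiegel, R. Maier, S. Wang, Optimal higher-order convergence rates for parabolic multiscale problems, arXiv:2510.09514 (2025).

[9] B. Kalyanaraman, F. Krumbiegel, R. Maier, S. Wang, Enriched higher-order multiscale approaches with applications to wave propagation, arXiv:2605.30118 (2026).

[10] R. Kornhuber, D. Peterseim, H. Yserentant, An analysis of a class of variational multiscale methods based on subspace decomposition, *Math. Comp.* 87 (2018).

[11] F. Krumbiegel, R. Maier, A higher order multiscale method for the wave equation, *IMA J. Numer. Anal.* 45 (2025).

[12] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[13] B. Maier, B. Verfürth, Numerical upscaling for wave equations with time-dependent multiscale coefficients, *Multiscale Model. Simul.* 20 (2022). Numbering refers to arXiv:2107.14069.

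[14] A. Målqvist, D. Peterseim, Localization of elliptic multiscale problems, *Math. Comp.* 83 (2014).

[15] A. Målqvist, D. Peterseim, *Numerical Homogenization by Localized Orthogonal Decomposition*, SIAM, 2020.

[16] D. Mansour, Gauss–Runge–Kutta time discretization of wave equations on evolving surfaces, *Numer. Math.* 129 (2015).

[17] H. Owhadi, L. Zhang, Gamblets for opening the complexity-bottleneck of implicit schemes for hyperbolic and parabolic ODEs/PDEs with rough coefficients, *J. Comput. Phys.* 347 (2017).

[18] J. Schleuß, K. Smetana, L. ter Maat, Randomized quasi-optimal local approximation spaces in time, arXiv:2203.06276 (2022).

[19] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[20] A. L. Teckentrup, P. Jantsch, C. G. Webster, M. Gunzburger, A multilevel stochastic collocation method for partial differential equations with random input data, *SIAM/ASA J. Uncertain. Quantif.* 3 (2015).

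[21] *Waves 2026 Book of Abstracts*, arXiv:2607.19425 (2026).
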